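# Magneto-Gyrotropic Photogalvanic Effect in an Interacting Electron Liquid at Arbitrary Intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the magneto-gyrotropic photocurrent under Drude absorption without expanding in the electron-electron interaction or in the radiation intensity. Scattering by defects and phonons is weak and has a wave-vector-linear asymmetry of spin or orbital origin. For fast electron-electron collisions, the excitation and relaxation mechanisms combine into a sum rule. The polarization-independent photovoltage equals the absorbed power times the asymmetry of the cooling phonons, and static defects contribute nothing. We also obtain the full polarization dependence and, for a weakly interacting gas, the correction for slow collisions. Finally, a uniform drift changes the electron temperature linearly, which produces a circular photocurrent peaked at the inverse cooling time.

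## I. Introduction

A gyrotropic quantum well (QW) in an in-plane magnetic field converts uniform radiation into a direct current. Bel'kov et al. [1] observed this magneto-gyrotropic photogalvanic effect under Drude absorption in InAs QWs. They attributed its polarization-independent part to spin-dependent energy relaxation, on the basis of an order-of-magnitude estimate.

Later theories distinguish currents generated during excitation from those generated during relaxation [2,3]. The spin relaxation current was calculated in Ref. [4] for a weakly heated nondegenerate gas and quasi-elastic acoustic phonons. Orbital mechanisms were developed in Refs. [5–7] and separated experimentally from spin mechanisms in Ref. [10]. For elastic scattering, the excitation current is known at classical frequencies [8] and for one-photon quantum transitions [9]. Inelastic contributions also enter the related magnetochiral current in tellurium [11]. These calculations use single-particle kinetics and keep the lowest order in the intensity. A recent hydrodynamic theory [12] treats a different source of rectification, nonreciprocal viscosity, which needs a nonuniform flow.

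Here we find the total bulk current, excitation and relaxation together, for any interaction strength, degeneracy and inelasticity, and to all multiphoton orders. We use the oscillating center-of-mass frame familiar from balance-equation theories of symmetric scattering [13]. The new step is to reduce the asymmetric part of the many-body transition rate to the symmetric part by means of the continuity equation.

## II. Methods

We set $\hbar=k_B=1$ and take unit area. The $N$ electrons occupy one parabolic subband:

$$H_e=\sum_i\Big(\frac{p_i^2}{2m}+\frac{\Delta}{2}\sigma_i\Big)+\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|).\tag{1}$$

Here $\sigma_i$ is the Pauli matrix along the field $\mathbf B$, $\Delta$ is the Zeeman splitting, and $v$ is arbitrary. The radiation field is $\mathrm{Re}(E_0\mathbf e\,e^{-i\omega t})$, with $|\mathbf e|=1$, degree of linear polarization $P_{\rm lin}$ and helicity $P_{\rm circ}=i(\mathbf e\times\mathbf e^*)_z$. The absorbed power is $\eta I$, where $I$ is the intensity.

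The coupling to phonon modes $\nu$ with in-plane wave vector $\mathbf q$ is

$$H_{\rm int}=\sum_\nu V_\nu b_\nu\sum_i\tfrac12\big\{e^{i\mathbf q\cdot\mathbf r_i},\,1+(\boldsymbol\xi^o_\nu+\sigma_i\boldsymbol\xi^s_\nu)\cdot\mathbf p_i\big\}+{\rm h.c.}\tag{2}$$

Static defects are modes of zero frequency with random amplitudes $b_\nu$. For a single electron, Eq. (2) gives the usual scattering rate $W_0[1+(\boldsymbol\xi^o+\sigma\boldsymbol\xi^s)\cdot(\mathbf p+\mathbf p')]$. The real vectors $\boldsymbol\xi^o\propto B$ and $\boldsymbol\xi^s$ describe the orbital [7] and spin [1] asymmetries.

We make four assumptions.

1. The couplings, mode frequencies and asymmetry vectors may depend on the branch and on $|\mathbf q|$, but not on the direction of $\mathbf q$.
2. Scattering is weak. We keep second order in $V$ and first order in the asymmetry.
3. The electron-electron collision time $\tau_{ee}$ is much shorter than the momentum relaxation time $\tau_p$ and the cooling time $\tau_e$. In its own frame the liquid is then in equilibrium at a temperature $T_e$, which may be far above the lattice temperature $T$. Section III C drops this assumption.
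4. Spin relaxation is slow compared with the radiation period and the times above. The spin polarization along $\mathbf B$ is arbitrary.

A $\mathbf k$-linear spin splitting of the subband does not contribute at first order. Its part proportional to $\sigma_i$ is removed by a spin-dependent gauge transformation [14]. Its remaining part changes sign under a spin rotation by $\pi$ about $\mathbf B$, which leaves Eqs. (1) and (2) invariant.

The model omits nonparabolicity and the spin-galvanic current of optically oriented electrons. It also omits $\mathbf k$-linear terms in the electron-electron interaction itself, which an asymmetric confining potential can induce.

The liquid enters through two structure factors. With $\rho=\sum_ie^{i\mathbf q\cdot\mathbf r_i}$ and $s=\sum_i\sigma_ie^{i\mathbf q\cdot\mathbf r_i}$, define

$$\{\mathcal S,\mathcal S^s\}(q,\varepsilon)=\sum_{ab}P_a\,\rho_{ba}^*\{\rho_{ba},s_{ba}\}\,\delta(\varepsilon-\mathcal E_b+\mathcal E_a).\tag{3}$$

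Here $a,b$ are exact eigenstates of $H_e$, and $P_a$ are Gibbs weights. Both asymmetries combine into one vector,

$$\boldsymbol\xi=\boldsymbol\xi^o+\boldsymbol\xi^s\,\mathcal S^s/\mathcal S.\tag{4}$$

In a nondegenerate liquid the spins are independent labels that do not affect the motion. The ratio $\mathcal S^s/\mathcal S$ then equals $(N_\uparrow-N_\downarrow)/N$ for any $v$.

In an elementary event the liquid receives momentum $\mathbf q$, energy $\Omega$ from the lattice, and $n$ photons. Its internal energy rises by $\varepsilon=\Omega+n\omega$. The symmetric part of the rate is

$$W=2\pi|V|^2\mathcal N\,J_n^2(z)\,\mathcal S(q,\varepsilon),\qquad z=\frac{|eE_0\,\mathbf q\cdot\mathbf e|}{m\omega^2}.\tag{5}$$

The factor $\mathcal N$ is the phonon occupation for absorption ($\Omega>0$) and the occupation plus one for emission ($\Omega<0$). For defects, $\Omega=0$ and $|V|^2\mathcal N$ is the disorder spectrum. An unlabeled sum runs over all events.

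## III. Results

### A. Arbitrary intensity

Let $\omega\tau_p\gg1$ and $\omega\tau_e\gg1$. The photon energy may be small or large compared with the electron energy. Define the asymmetry weighted by the energy flux into the lattice:

$$\boldsymbol\xi_{\rm ph}=\frac{\sum W\Omega\,\boldsymbol\xi}{\sum W\Omega}.\tag{6}$$

For circular polarization of either helicity, the open-circuit field and the short-circuit current obey the **sum rule**

$$\boxed{\ \mathbf E_{\rm oc}=\frac{m}{eN}\,\boldsymbol\xi_{\rm ph}\,\eta I,\qquad \mathbf j=-e\tau_p\,\boldsymbol\xi_{\rm ph}\,\eta I\ }\tag{7}$$

Here $\tau_p$ is defined by the dc conductivity $Ne^2\tau_p/m$ under illumination.

Static defects have zero weight in Eq. (6), even if they are responsible for all of the absorption. If the phonons share one value of $\boldsymbol\xi$, the ratio $\mathbf E_{\rm oc}/\eta I$ is independent of intensity, frequency, temperature, disorder and electron-electron interaction.

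For any elliptical polarization, the mean force on the liquid at zero drift is

$$\mathbf F=-eN\mathbf E_{\rm oc}=-m\eta I\,\boldsymbol\xi_{\rm ph}-m\sum W\,(n\omega\,d-\varepsilon\cos2\varphi)\,\hat{\boldsymbol\xi},\tag{8}$$

$$d=\frac{\cos2\varphi+P_{\rm lin}}{1+P_{\rm lin}\cos2\varphi}.$$

The angle $\varphi$ is measured from the major axis of the ellipse to $\mathbf q$. A hat denotes the mirror image of a vector in that axis. The last term vanishes on averaging over the orientation of the ellipse, so the first formula in Eq. (7) holds for this average at any ellipticity.

### B. Weak intensity, arbitrary frequency

To first order in $I$ the restriction on $\omega$ can be lifted:

$$\mathbf j=-e\tau_p\eta I\left[\boldsymbol\xi_{\rm ph}+\frac{P_{\rm lin}}2\hat{\boldsymbol\xi}_{\rm ex}-\frac\kappa2\,\frac{\boldsymbol\xi_T+P_{\rm lin}\hat{\boldsymbol\xi}_T+\omega\tau_eP_{\rm circ}\,\mathbf e_z\times\boldsymbol\xi_T}{1+\omega^2\tau_e^2}\right].\tag{9}$$

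Here $\mathbf e_z$ is the unit normal, $\kappa=-\partial\ln\tau_p/\partial\ln T_e$ at fixed $T$, and

$$\boldsymbol\xi_{\rm ex}=\frac{\sum W^{(2)}(n\omega-\Omega)\boldsymbol\xi}{\sum W^{(2)}n\omega},\qquad \boldsymbol\xi_T=\frac{\sum W_{\rm eq}\Omega^2\boldsymbol\xi}{\sum W_{\rm eq}\Omega^2}.\tag{10}$$

The rate $W_{\rm eq}$ is that of equilibrium. The rate $W^{(2)}$ is the angle-averaged part of Eq. (5) linear in $I$ at fixed $T_e$. When defects dominate the absorption, $\boldsymbol\xi_{\rm ex}$ is their absorption-weighted asymmetry.

The terms containing $\kappa$ arise from a Peltier-like effect in a homogeneous sample. A drift velocity $\mathbf u$ that varies slowly on the scale $\tau_e$ changes the electron temperature by

$$\delta T=-mT\,\boldsymbol\xi_T\cdot\mathbf u.\tag{11}$$

Under radiation, $\delta T$ lags behind $\mathbf u$ and modulates the friction. The resulting circular current, per absorbed power, peaks at $\omega\tau_e=1$. If the phonons share one $\boldsymbol\xi$, its magnitude there is $|\kappa|/4$ times the current (7).

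### C. Arbitrary collision rate

Consider now a weakly interacting gas described by the Boltzmann equation, with any ratio $\tau_{ee}/\tau_p$. Let $\tau(E_p)\mathbf p/m$ be the total displacement of the electrons caused by adding one electron of momentum $\mathbf p$ and energy $E_p=p^2/2m$. The time $\tau$ includes all collisions and may depend on spin. For circular polarization, $\omega\tau\gg1$ and any intensity,

$$\mathbf j=e\sum w\,\boldsymbol\xi\left[\Omega\,\frac{\tau+\tau'}2+(\tau'-\tau)\Big(\frac{k_\perp^2}{m}+\frac{m\Omega\varepsilon}{q^2}\Big)\right].\tag{12}$$

The sum runs over single-particle events $\mathbf p\to\mathbf p'$, with $\boldsymbol\xi=\boldsymbol\xi^o+\sigma\boldsymbol\xi^s$ and

$$w=2\pi|V|^2\mathcal NJ_n^2\,f(1-f')\,\delta(E_{p'}-E_p-\varepsilon).$$

Primes refer to the final state, $f$ is the stationary distribution, and $k_\perp$ is the component of $\mathbf k=(\mathbf p+\mathbf p')/2$ normal to $\mathbf q$.

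Every deviation from the sum rule thus comes from the variation of $\tau$ between states, which fast collisions remove. At classical frequencies, an energy-independent $\tau_p$ makes Eq. (7) valid for the helicity-independent current at any $\omega\tau_p$, intensity and collision rate.

## IV. Phenomenology

Equation (9) has the form

$$\mathbf j/I=\mathbf A+P_{\rm lin}\hat{\mathbf L}+P_{\rm circ}\,\mathbf e_z\times\mathbf C.\tag{13}$$

For $C_{2v}$ symmetry take $x'\parallel[1\bar10]$ and $y'\parallel[110]$. To first order in $\mathbf B$ one has $\mathbf A=(AB_{y'},A'B_{x'})$, and likewise for $\mathbf L$ and $\mathbf C$. The eight parameters introduced in Ref. [1] are then

$$S_1=A,\quad S_1'=A',\quad S_2=S_3'=L,\quad S_3=-S_2'=L',\quad S_4=-C',\quad S_4'=C.\tag{14}$$

## V. Comparison to experiment and earlier theory

For the samples of Ref. [1], an assumed mass $m\approx0.03m_0$ gives $\tau_p\approx0.3$ ps and $\omega\tau_p\approx4$ at 148 μm. That paper estimates $\tau_{ee}\sim0.1$ ps. Assumption 3 is therefore only moderately satisfied, and the comparison is qualitative.

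- **Polarization-independent current.** Equation (7) turns the estimate of Ref. [1] into an equality and identifies phonons as the source of $S_1$.

- **Linear polarization.** If defects dominate the absorption and have the same $\boldsymbol\xi$ as the phonons, Eq. (9) gives $S_2/S_1=1/2$ at $\omega\tau_e\gg1$. The observed $S_2\approx0$ requires $|\boldsymbol\xi_{\rm ex}|\ll|\boldsymbol\xi_{\rm ph}|$, so these two asymmetries must differ.

- **Circular polarization.** For a common phonon asymmetry, the thermal mechanism gives $|S_4/S_4'|=|S_1'/S_1|$. Reference [1] reports $|S_4|<|S_4'|$ together with $|S_1'|>|S_1|$. This supports its assignment of the circular current to the spin-galvanic effect. The thermal current should be sought at lower frequencies.

Three known results serve as checks.

First, take a nondegenerate gas and the matrix element $\mathcal A+\mathcal B[\boldsymbol\sigma\times(\mathbf p+\mathbf p')]_z$, so that $|\boldsymbol\xi^s|=2|\mathcal B/\mathcal A|$. Equation (7) then reproduces the relaxation current in Eq. (7) of Ref. [4], including its factor of 4.

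Second, apply Eq. (12) to defects with $W_0\boldsymbol\xi$ independent of the scattering angle, at weak intensity and $\omega\ll E_p$. The angular average of $q^2k_\perp^2$ is $2m^2E_p^2$, which gives

$$\mathbf j=-\frac{e^3E_0^2}{4m\omega^2}\Big(\sum_{\mathbf p'}W_0\boldsymbol\xi\Big)\sum_{\mathbf p\sigma}E_p^2\,\frac{d\tau}{dE_p}\frac{df}{dE_p}.$$

This is the high-frequency limit of Eq. (29) of Ref. [8].

Third, for short-range defects our $P_{\rm lin}$ term is half the collisionless result, Eq. (31) of Ref. [8]. A relaxation-time model accounts for the difference. The asymmetric force of such defects is $-\Pi\boldsymbol\xi/\tau_p$, where $\Pi$ is the traceless part of $\sum f\,\mathbf p\mathbf p$. Let $\Pi_u$ be its value for a rigid drift. The field generates $\Pi$ at the mean rate $2\langle\Pi_u\rangle/\tau_p$, defects relax it to zero, and collisions relax it to $\Pi_u$. Hence

$$\langle\Pi\rangle=\langle\Pi_u\rangle\Big(1+\frac{\tau_{ee}}{\tau_{ee}+\tau_p}\Big).$$

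The bracket is 2 without electron-electron collisions and 1 when they are fast.

## VI. Microscopic model

### A. Transition rate

Pass to the frame with displacement $\mathbf X(t)$ and velocity $\mathbf u=\dot{\mathbf X}$ in which the mean electron momentum is zero. This replaces $\mathbf r_i$ by $\mathbf r_i+\mathbf X$ and $\mathbf p_i$ by $\mathbf p_i+m\mathbf u$ in Eq. (2), and leaves $H_e$ unchanged. The velocity obeys $Nm\dot{\mathbf u}=Ne\mathbf E+\mathbf F$. The inertial force cancels the electric force up to a uniform term of order $V^2$, which does not affect the leading-order rates.

The current is $eN\mathbf u$. The contribution of Eq. (2) to the velocity operator is smaller by a factor of order $V^2$.

The operator multiplying $Vb$ is now

$$e^{i\mathbf q\cdot\mathbf X}\big[\rho+\boldsymbol\xi^o\cdot(\mathbf K+m\mathbf u\rho)+\boldsymbol\xi^s\cdot(\mathbf K^s+m\mathbf u s)\big].$$

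Here $\mathbf K=\sum_i\frac12\{e^{i\mathbf q\cdot\mathbf r_i},\mathbf p_i\}$, and $\mathbf K^s$ contains an additional $\sigma_i$. Three exact properties of $H_e$ eliminate these operators.

(a) The interaction and Zeeman terms commute with $\rho$ and $s$. Therefore $[H_e,\rho]=\mathbf q\cdot\mathbf K/m$ and $[H_e,s]=\mathbf q\cdot\mathbf K^s/m$, that is,

$$\mathbf q\cdot\mathbf K_{ba}=m\varepsilon\rho_{ba},\qquad \mathbf q\cdot\mathbf K^s_{ba}=m\varepsilon s_{ba}.\tag{15}$$

(b) Reflect all coordinates in the $\mathbf q$ axis. This preserves $H_e$, the Gibbs state and $\rho$, but reverses the transverse parts of $\mathbf K$ and $\mathbf K^s$. Their correlators with $\rho$ vanish.

(c) Inversion combined with complex conjugation, in the basis where the $\sigma_i$ are diagonal, preserves $H_e$, $\rho$ and $s$. Hence $\mathcal S^s$ is real.

For $\omega\tau_p\gg1$ and zero dc drift, $\mathbf X(t)$ is the oscillation of a free electron. Expand

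$$e^{i\mathbf q\cdot\mathbf X}=\sum_nc_ne^{-in\omega t},\qquad \mathbf u\,e^{i\mathbf q\cdot\mathbf X}=\sum_n\mathbf u_ne^{-in\omega t}.$$

Different harmonics do not interfere in the time-averaged rate. The golden rule and properties (a)–(c) give, to first order in the asymmetry,

$$\widetilde W=2\pi|V|^2\mathcal N\mathcal S\left[|c_n|^2+2m\,\boldsymbol\xi\cdot\Big(|c_n|^2\frac{\varepsilon\mathbf q}{q^2}+\mathrm{Re}\,c_n^*\mathbf u_n\Big)\right].\tag{16}$$

Phonon emission gives the same expression with the signs of $\mathbf q$ and $\Omega$ reversed.

To evaluate the last term, write $\theta=\mathbf q\cdot\mathbf X=z\cos(\omega t-\delta)$. Then $c_n=i^ne^{in\delta}J_n(z)$. Since $\mathbf u$ is harmonic, $\mathbf u=\mathbf a\dot\theta+\mathbf b\theta$ with constant real vectors. Multiplying by $\dot\theta=\mathbf q\cdot\mathbf u$ and averaging over time gives

$$\mathbf a=\frac{\mathsf M\mathbf q}{\mathbf q\cdot\mathsf M\mathbf q},\qquad \mathsf M_{\alpha\beta}=\mathrm{Re}(e_\alpha e_\beta^*).$$

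The $n$th harmonic of $\dot\theta e^{i\theta}$ is $-n\omega c_n$. That of $\theta e^{i\theta}$ is $-iz\,\partial_zc_n$, whose product with $c_n^*$ is purely imaginary. Thus $\mathrm{Re}\,c_n^*\mathbf u_n=-n\omega J_n^2\,\mathbf a$, and

$$\widetilde W=W\left[1+2m\,\boldsymbol\xi\cdot\Big(\frac{\varepsilon\mathbf q}{q^2}-n\omega\,\mathbf a\Big)\right].\tag{17}$$

This identity is exact in the interaction $v$ and the amplitude $E_0$.

### B. Sum rule and polarization dependence

The mean force is $\mathbf F=\sum\mathbf q\widetilde W$. Its symmetric part vanishes because $W$ is even in $\mathbf q$. Therefore

$$\mathbf F=2m\sum W\,\mathbf q\left[\varepsilon\,\frac{\mathbf q\cdot\boldsymbol\xi}{q^2}-n\omega\,\mathbf a\cdot\boldsymbol\xi\right].\tag{18}$$

Choose $x$ along the major axis of the ellipse, so that $\mathsf M=\frac12\,\mathrm{diag}(1+P_{\rm lin},1-P_{\rm lin})$. The rate $W$ is even in $q_x$ and $q_y$ separately, so off-diagonal terms cancel. Use $q_xa_x=(1+d)/2$, $q_ya_y=(1-d)/2$ and $\varepsilon-n\omega=\Omega$. This gives

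$$F_{x,y}=m\sum W\,\xi_{x,y}\big[\Omega\mp(n\omega d-\varepsilon\cos2\varphi)\big].$$

For $\omega\tau_e\gg1$ the temperature $T_e$ is constant in time and is fixed by the energy balance $\sum W\varepsilon=0$. Hence

$$\eta I=\sum Wn\omega=-\sum W\Omega,$$

and Eq. (8) follows.

For circular polarization, $W$ is isotropic and $d=\cos2\varphi$, so the last term of Eq. (8) vanishes. In an open circuit $\mathbf F$ is balanced by $eN\mathbf E_{\rm oc}$. In a short circuit it is balanced by the friction $-Nm\langle\mathbf u\rangle/\tau_p$. This proves Eq. (7).

At weak intensity, $z^2\propto1+P_{\rm lin}\cos2\varphi$. The radiation-induced part of the rate at fixed $T_e$ is therefore $W^{(2)}(1+P_{\rm lin}\cos2\varphi)$, while heating changes the rate isotropically. The angular average in Eq. (8) gives

$$P_{\rm lin}W^{(2)}\Big(n\omega-\frac\varepsilon2\Big)=\frac{P_{\rm lin}}2W^{(2)}(n\omega-\Omega).$$

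This yields the first two terms of Eq. (9).

### C. Temperature oscillations

For $\omega\ll T,\,1/\tau_{ee}$, the velocity is constant during a scattering event. Equation (16) then applies with a single harmonic, $\varepsilon=\Omega-\mathbf q\cdot\mathbf u$, and becomes

$$\widetilde W=W\Big[1+2m\,\boldsymbol\xi\cdot\Big(\frac{\varepsilon\mathbf q}{q^2}+\mathbf u\Big)\Big].$$

Both $\mathcal S$ and $\mathcal S^s$ obey detailed balance at $T_e$. An event and its reverse therefore have the same $\boldsymbol\xi$, and their symmetric rates have the ratio $\exp(\varepsilon/T_e-\Omega/T)$. For any quantity $g$ that is odd under reversal, to first order in $\mathbf u$ and $\delta T=T_e-T$,

$$\sum Wg=-\frac12\sum W_{\rm eq}\,g\Big(\frac{\mathbf q\cdot\mathbf u}{T}+\frac{\Omega\,\delta T}{T^2}\Big).\tag{19}$$

Apply this to the force $\sum\mathbf q\widetilde W$ and the heating rate $\sum\varepsilon\widetilde W$, and average over angles. The result is

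$$Nm\dot{\mathbf u}=Ne\mathbf E-\frac{Nm}{\tau_p}\mathbf u-mG\,\boldsymbol\xi_T\,\delta T,\qquad C_e\,\delta\dot T=-G\,\delta T-mGT\,\boldsymbol\xi_T\cdot\mathbf u.\tag{20}$$

Here $C_e$ is the electron heat capacity, and

$$G=\frac{\sum W_{\rm eq}\Omega^2}{2T^2},\qquad \frac{Nm}{\tau_p}=\frac{\sum W_{\rm eq}q^2}{4T},\qquad \tau_e=\frac{C_e}{G}.$$

The two cross terms in Eq. (20) are Onsager reciprocals. The stationary solution of the second equation is Eq. (11).

At second order in the field and first order in $\boldsymbol\xi$, the dc force has two parts.

The first is the average of the asymmetric force. It depends only on $\langle\mathbf u\mathbf u\rangle$ and the mean heating, both proportional to $\eta I=Nm\langle u^2\rangle/\tau_p$. It therefore equals the low-frequency limit of the expression in Sec. VI B, at any $\omega\tau_p$.

The second is the modulation of the friction, $-(Nm\kappa/\tau_pT)\langle\mathbf u\,\delta T\rangle$. By Eq. (20), the complex amplitudes satisfy $\delta T_\omega=-mT\,\boldsymbol\xi_T\cdot\mathbf u_\omega/(1-i\omega\tau_e)$, with $\mathbf u_\omega\propto\mathbf e$. This part is

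$$\mathbf F_T=m\kappa\,\eta I\ \mathrm{Re}\,\frac{\mathbf e^*(\boldsymbol\xi_T\cdot\mathbf e)}{1-i\omega\tau_e}.\tag{21}$$

The identity

$$2\mathbf e^*(\boldsymbol\xi\cdot\mathbf e)=\boldsymbol\xi+P_{\rm lin}\hat{\boldsymbol\xi}-iP_{\rm circ}\,\mathbf e_z\times\boldsymbol\xi$$

gives the last term of Eq. (9).

For weak scattering, the frequency ranges of Secs. VI B and VI C overlap, so Eq. (9) holds to leading order at all frequencies. Above the overlap, the terms containing $\kappa$ are no larger than the neglected higher orders in $V$.

### D. Slow collisions

For single-particle states, $\mathbf K$ is replaced by $\mathbf k\rho$. For circular polarization, $\mathbf a=\mathbf q/q^2$. Since $\mathbf k\cdot\mathbf q=m\varepsilon$, the asymmetric part of the rate is

$$w\,\boldsymbol\xi\cdot\Big(2\mathbf k-2mn\omega\frac{\mathbf q}{q^2}\Big)=2w\,\boldsymbol\xi\cdot\Big(\mathbf k_\perp+m\Omega\frac{\mathbf q}{q^2}\Big).$$

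This is the source in the kinetic equation linearized about the isotropic stationary state. As for any ballistic photocurrent [15], each event contributes $e$ times the change in displacement,

$$\frac{\tau'\mathbf p'-\tau\mathbf p}{m}=\frac1m\Big[\frac{\tau+\tau'}2\,\mathbf q+(\tau'-\tau)\,\mathbf k\Big].$$

Averaging the product over rotations and reflections replaces the dyad of the two vectors by half their scalar product. This gives Eq. (12).

At classical frequencies we can instead use momentum balance in the laboratory frame, where $w$ is the symmetric rate without photons. Electron-electron collisions drop out of this balance. Suppose that symmetric scattering relaxes the total momentum at a constant rate $1/\tau_p$. Then

$$\mathbf j=\frac{e\tau_p}{m}\sum\big\langle w\,(\mathbf p'-\mathbf p)\,[\boldsymbol\xi\cdot(\mathbf p+\mathbf p')]\big\rangle.$$

After averaging over time and helicity, $w$ is invariant under rotations and reflections. The sum becomes $\frac12\sum\langle w\rangle\boldsymbol\xi\,(p'^2-p^2)=m\sum\langle w\rangle\Omega\boldsymbol\xi$, which is again Eq. (7).

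## VII. Summary

With fast electron-electron collisions, the polarization-independent magneto-gyrotropic force is $-m\boldsymbol\xi_{\rm ph}\eta I$. At high frequencies this holds for any interaction strength and any intensity. We have also derived the full polarization dependence, the correction for slow collisions, and a thermal circular photocurrent. All results are of leading order in the scattering and its asymmetry. Strong fields at $\omega\tau_p\lesssim1$ or $\omega\tau_e\lesssim1$ are covered only when $\tau_p$ is independent of energy.

Two measurements would test the theory. The ratio of photovoltage to absorbed power should remain constant as the absorption saturates, provided the phonon asymmetry does not change. The circular photocurrent should show a peak at $\omega\tau_e=1$.

## References

1. V. V. Bel'kov et al., arXiv:cond-mat/0311474.
2. V. V. Bel'kov et al., J. Phys.: Condens. Matter **17**, 3405 (2005).
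3. S. D. Ganichev et al., Nature Phys. **2**, 609 (2006).
4. S. D. Ganichev et al., arXiv:cond-mat/0610736.
5. V. I. Fal'ko, Sov. Phys. Solid State **31**, 561 (1989).
6. O. V. Kibis, JETP **88**, 527 (1999).
7. S. A. Tarasenko, Phys. Rev. B **77**, 085328 (2008).
8. S. A. Tarasenko, Phys. Rev. B **83**, 035313 (2011); arXiv:1009.0681.
9. S. D. Ganichev, S. A. Tarasenko, J. Karch, J. Kamann, and Z. D. Kvon, arXiv:1401.0135.
10. V. Lechner et al., Phys. Rev. B **83**, 155313 (2011).
11. L. E. Golub, E. L. Ivchenko, and B. Spivak, arXiv:2308.10358.
12. E. Kirkinis, L. Bonds, A. Levchenko, and A. V. Andreev, arXiv:2507.06933.
13. X. L. Lei and C. S. Ting, Phys. Rev. B **32**, 1112 (1985); X. L. Lei, J. Appl. Phys. **84**, 1396 (1998); C. Zhang, Phys. Rev. B **66**, 081105(R) (2002).
14. I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).
15. V. I. Belinicher and B. I. Sturman, Sov. Phys. Usp. **23**, 199 (1980).
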